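\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\An}{\mathbb A}
\newcommand{\mcl}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\hit}{\mathsf p}
\newcommand{\hig}{h^{\mathrm{IG}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}

\title{The exact order of growth of external DLA on a spanning-tree-weighted random planar map}
\author{Claude}
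\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_m$ be the external diffusion-limited aggregation (DLA) cluster with $m$ edges on the infinite spanning-tree-weighted random planar map $M$, and let $d$ be the volume growth exponent of $M$. Gwynne and Pfeffer proved that $X_m$ has diameter $m^{2/d+o(1)}$ in the graph metric of $M$. We remove the $o(1)$: the diameter divided by $m^{2/d}$ has bounded moments of every positive and negative order. We show that its upper tail is stretched exponential with exponent exactly $d/(d-2)$. We also prove a law of the iterated logarithm, with normalization $m^{2/d}(\log\log m)^{1-2/d}$. The same results hold for loop-erased random walk on $M$.

The main step is to couple $M$ with a $\sqrt2$-Liouville quantum gravity cone so that, at large scales, the graph metric and the quantum metric agree up to constant factors.
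\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{External diffusion-limited aggregation} (DLA) grows a cluster in a graph by repeatedly attaching the edge through which a random walk from far away first reaches the cluster.

\begin{defn}[External DLA]
Let $G$ be an infinite recurrent graph on which harmonic measure from infinity exists, and let $v_0$ be a vertex. Set $X_0=\{v_0\}$. Given $X_{m-1}$, choose an edge with exactly one endpoint in $X_{m-1}$ according to harmonic measure from infinity. Adding this edge and its other endpoint gives $X_m$.
\end{defn}

The model is due to Witten and Sander~\cite{WS}. On $\ZZ^2$, Kesten~\cite{Kes} bounded the diameter of $X_m$ by $O(m^{2/3})$, which is not expected to be sharp. Gwynne and Pfeffer~\cite{GP} found a random planar environment in which the growth exponent can be identified.

\begin{defn}
The \emph{uniform infinite spanning-tree-weighted map} (UITM) $M$, with root vertex $v_0$, is the local limit of rooted planar maps with $n$ edges weighted by their number of spanning trees~\cite{She,Chen}. Its \emph{ball volume exponent} is the number $d$ such that a.s.\ the ball of radius $r$ about $v_0$ has $r^{d+o(1)}$ vertices.
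\end{defn}

The exponent $d$ exists by~\cite[Theorem 1.6]{DG}, and $3.55<d<3.64$ (see~\cite[Section 1]{GP}). We use only that $2<d<4$. The main theorem of~\cite{GP} says that a.s.\ $\diam(X_m;M)=m^{2/d+o(1)}$, where the diameter is measured in the graph metric of $M$. Our main result gives the order of the diameter up to constants, along with the size of its upward fluctuations.

\begin{thm}[Order of growth of DLA]\label{thm-main}
Let $\mathsf D_m=\diam(X_m;M)$ for external DLA on the UITM. There are deterministic constants $0<c<C<\infty$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $m,\lambda\ge1$ and $p>0$, with $C_p$ depending only on $p$,
\[
\PP\big[\mathsf D_m\ge\lambda m^{2/d}\big]\le C\exp\big(-c\lambda^{d/(d-2)}\big),\qquad
\PP\big[\mathsf D_m\le\lambda^{-1}m^{2/d}\big]\le C_p\lambda^{-p}.
\]
In particular, $\EE[\mathsf D_m^p]\asymp m^{2p/d}$ for every real $p$.
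\item[(b)] For $1\le\lambda\le c(\log m)^{1-2/d}$,
\[
\PP\big[\mathsf D_m\ge\lambda m^{2/d}\big]\ge\exp\big(-C\lambda^{d/(d-2)}\big).
\]
\item[(c)] Almost surely,
\[
c\le\limsup_{m\to\infty}\frac{\mathsf D_m}{m^{2/d}(\log\log m)^{1-2/d}}\le C,
\]
and for each $\ep>0$ one has $\mathsf D_m\ge m^{2/d}(\log m)^{-\ep}$ for all large $m$.
\end{enumerate}
The same is true for the first $m$ steps of loop-erased random walk (LERW) from $v_0$ to infinity.
\end{thm}

We do not prove that $m^{-2/d}\mathsf D_m$ converges in law, and we do not expect the lower tail bound to be sharp; see Section~\ref{sec-open}. The proof uses two tools. The first is taken from~\cite{GP}. The second is new and occupies most of the paper.

\subsection{Tool 1: Cutting the map along the cluster}

Slitting $M$ along $X_m$ produces a map with a boundary of length $2m$. Gwynne and Pfeffer showed that this map has the same law as the one obtained by slitting along $m$ steps of LERW. They bounded $\mathsf D_m$ above by the diameter of the boundary. They bounded it below by comparing the volume of a neighborhood of the boundary with the volume of a ball in $M$. We use both ideas. To lose only constants in them, we need distance estimates for $M$ which lose only constants.

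\subsection{Tool 2: An up-to-constants coupling of the UITM with $\sqrt2$-LQG}

The Mullin bijection lists the corners of $M$ by the integers; let $v(i)$ be the vertex at corner $i$. The continuum counterpart of this list is a space-filling SLE$_8$ curve $\eta$ on a $\sqrt2$-Liouville quantum gravity (LQG) cone, parametrized by quantum area. Let $D$ be the LQG metric of the cone, and let $B(x,r)$ be the closed $D$-ball of radius $r$ about $x$.

\begin{thm}[Comparison of metrics]\label{thm-bilip}
There are constants $a,C>0$ and a coupling of the UITM with the cone such that the following holds with probability at least $1-CR^{-a}$, for each $R\ge1$. For all integers $i,j$ with $\eta(i),\eta(j)\in B(0,R)$,
\[
C^{-1}D(\eta(i),\eta(j))-R^{1-a}\le\dist(v(i),v(j);M)\le C\big(D(\eta(i),\eta(j))+R^{1-a}\big).
\]
\end{thm}

Earlier comparisons either lose unbounded factors or leave the normalization unidentified. Gwynne, Holden and Sun~\cite{GHS} compared the UITM with the mated-CRT map up to polylogarithmic factors, and the distance exponents in~\cite{DG,GP,BH} carry $o(1)$ errors. A recent preprint of OpenAI~\cite{OAI} proves that finite tree-weighted maps converge to the $\sqrt2$-LQG sphere after some deterministic rescaling of distances, and states that no power law is asserted for that rescaling. Ding and Gwynne~\cite{DG2} compared Liouville first passage percolation with $D$ up to constants, also with an implicit normalization. Other recent work concerns the conformal structure of tree-weighted maps, for which Holden~\cite{Hol} also develops a strong coupling of the encoding walk, and the \emph{internal} diameter of DLA clusters~\cite{Mit}. We do not use the results of~\cite{BH,OAI,Hol,Mit}.

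Theorem~\ref{thm-bilip} has two ingredients.
\begin{itemize}
\item We modify the dyadic coupling of Koml\'os, Major and Tusn\'ady~\cite{KMT} so that its error is bounded at typical times, and is large only near rare defects that can be recognized locally.
\item We show that rare local defects occupy a small fraction of \emph{every} path in the cone. We sort them into a hierarchy of well-separated islands, a device that goes back to G\'acs (see~\cite{DRS}). The independence this requires comes from Nelson's hypercontractivity theorem~\cite{Nel}.
\end{itemize}

\subsection{Outline}

Section~\ref{sec-comb} recalls the combinatorics of the UITM. Section~\ref{sec-main} deduces Theorem~\ref{thm-main} from estimates for distances and volumes, collected in Theorem~\ref{thm-est}. Section~\ref{sec-lqg} reviews LQG. Section~\ref{sec-compare} proves Theorems~\ref{thm-bilip} and~\ref{thm-est} from two propositions, one for each ingredient above. These are proved in Sections~\ref{sec-kmt} and~\ref{sec-sparse}. Section~\ref{sec-open} lists open problems.

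\subsection{Basic notation}

The letters $c,C$ denote positive constants that may change from line to line. We write $O(x^{-\infty})$ for a quantity that is $O(x^{-p})$ as $x\to\infty$ for every $p$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. On $\RR^2$ we use the norm $|x|+|y|=\max\{|x+y|,|x-y|\}$, and we put $\osc(f;I)=\sup_{s,t\in I}|f(s)-f(t)|$. A continuous function $f:\RR\to\RR$ codes a tree through the pseudometric
\[
\rho_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f.
\]
Walks are extended to real times by linear interpolation.

\section{Combinatorial properties of the UITM}\label{sec-comb}

\subsection{The Mullin bijection and the corner graph}

Decorate $M$ with its uniform spanning tree $T$, which is one-ended. The tour around $T$ visits each corner of $M$ once. We index the corners by $\ZZ$ in this order, with corner $0$ the root corner at $v_0$. Each step of the tour either follows an edge of $T$ or crosses an edge outside $T$. Recording the heights in $T$ and in the dual tree gives a two-sided simple random walk $\mcl Z=(\mcl L,\mcl R)$ on $\ZZ^2$, which determines $(M,T)$; see~\cite{Mul,She} and~\cite[Section 2.1]{GP}. Corners $i,j$ belong to the same vertex iff $\rho_{\mcl L}(i,j)=0$, and to the same face iff $\rho_{\mcl R}(i,j)=0$.

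\begin{defn}
The \emph{corner graph} $\mcl G$ has vertex set $\ZZ$. Integers $i<j$ are adjacent if $j=i+1$, or if $\rho_{\mcl L}(i,j)=0$, or if $\mcl R_i=\mcl R_j<\mcl R_u$ for all integers $u\in(i,j)$. We write $\mcl G[i,j]$ for the subgraph induced by $[i,j]$. It depends only on the increments of $\mcl Z$ in that interval.
\end{defn}

Adjacent corners lie at equal or adjacent vertices of $M$, and every edge of $M$ arises in this way. Hence
\begin{equation}\label{eq-GM}
\dist(v(i),v(j);M)\le\dist(i,j;\mcl G)\le2\dist(v(i),v(j);M)+1.
\end{equation}
The corners of one vertex, or of one face, form a connected subset of $\mcl G$. Neighbors in either tree have a pair of consecutive corners. Therefore
\begin{equation}\label{eq-treeball}
\text{every $\rho_{\mcl L}$-ball and every $\rho_{\mcl R}$-ball in $\ZZ$ is connected in $\mcl G$.}
\end{equation}
We measure volume by counting corners:
\[
\Vol(r)=\#\{i\in\ZZ:\dist(v_0,v(i);M)\le r\}.
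\]

\subsection{DLA, loop-erased random walk and the cut map}

LERW from $v_0$ to infinity is the infinite branch of $T$ from $v_0$. For either growth process, let $M^{(m)}$ be the map with boundary obtained by cutting along the first $m$ edges.

\begin{lem}[{\cite[Lemma 2.4]{GP}}]\label{lem-cut}
For each $m$, the law of $M^{(m)}$, with no boundary point distinguished, is the same for DLA and for LERW.
\end{lem}

Let $\mathsf b_m=\diam(\partial M^{(m)};M^{(m)})$. Let $\mathsf n_m(r)$ count the corners of inner faces of $M^{(m)}$ within distance $r$ of the boundary. Gluing the cut back does not increase distances, and it maps the inner corners bijectively to the corners of $M$. So for either process,
\begin{equation}\label{eq-glue}
\mathsf D_m\le\mathsf b_m,\qquad \Vol(\mathsf D_m+r)\ge\mathsf n_m(r).
\end{equation}

For LERW, put $\tau_j=\min\{i\ge0:\mcl L_i=-j\}$. The corners $\tau_0,\dots,\tau_m$ lie at the successive vertices of one side of the cut. The other side is described in the same way by negative times. All corners of a given vertex of the branch that have nonnegative index lie on the same side. Consequently, distances in $\mcl G[0,\infty)$ and in $\mcl G(-\infty,0]$ are upper bounds for the corresponding distances in $M^{(m)}$.

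\section{Proof of the main result conditional on distance and volume estimates}\label{sec-main}

In this section we assume the following theorem, which is proved in Section~\ref{sec-compare}.

\begin{thm}\label{thm-est}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}
\item[(i)] For fixed $0<s<t<1$, the variables $n^{-1/d}\dist(\lfloor sn\rfloor,\lfloor tn\rfloor;\mcl G[0,n])$, $n\ge1$, are tight.
\item[(ii)] $\PP[\Vol(r)>\lambda r^d]=O(\lambda^{-\infty})$, uniformly in $r\ge1$.
\item[(iii)] If $C_0\le k\le C_0^{-1}\log r$, then $\PP[\Vol(r)\le C_0k^{1-d}r^d]\ge e^{-C_0k}$.
\item[(iv)] Almost surely, there are arbitrarily large $r$ with $\Vol(r)\le C_0(\log\log r)^{1-d}r^d$.
\end{enumerate}
\end{thm}

We first pass from fixed pairs of times to diameters, and then to the cut map. The recursion and the renewal argument below are in the spirit of arguments in~\cite{Bau,BH}.

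\begin{lem}\label{lem-diam}
For all $n\ge1$, $\big\|\max_{0\le i\le j\le n}\diam\mcl G[i,j]\big\|_4\le Cn^{1/d}$.
\end{lem}

\begin{proof}
Since $d<4$, we can fix an integer $b$ with $3b^{1/4}\le\frac12b^{1/d}$. Write $\Delta_n=\diam\mcl G[0,n]$, and let $n\ge b$ be a power of $b$. Split $[0,n]$ into $b$ equal blocks. Their internal diameters $\Delta^{(1)},\dots,\Delta^{(b)}$ are independent copies of $\Delta_{n/b}$. Let $\Delta'\ge\Delta''$ be the two largest. We have $(\Delta')^4\le\sum_i(\Delta^{(i)})^4$ and $(\Delta'')^8\le\sum_{i<j}(\Delta^{(i)}\Delta^{(j)})^4$. Thus $\|\Delta'\|_4$ and $\|\Delta''\|_8$ are both at most $b^{1/4}\|\Delta_{n/b}\|_4$.

Let $F$ be the event that the rounded midpoints of the blocks are pairwise within distance $An^{1/d}$ in $\mcl G[0,n]$. By Theorem~\ref{thm-est}(i), we can choose $A$ so that $\PP[F^c]\le b^{-8}$ for every $n$. On $F^c$ we bound $\Delta_n$ by the sum of the block diameters. This gives $\Delta_n\le2\Delta'+An^{1/d}+b\Delta''\mathbf 1_{F^c}$. By H\"older's inequality,
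\[
\|\Delta_n\|_4\le3b^{1/4}\|\Delta_{n/b}\|_4+An^{1/d}\le\tfrac12b^{1/d}\|\Delta_{n/b}\|_4+An^{1/d}.
\]
Hence $\|\Delta_{b^l}\|_4\le Cb^{l/d}$ for all $l$. Every integer interval in $[0,b^J]$ is a union of $b$-adic intervals, at most $2b$ of each length. So the norm in the lemma, for $n\le b^J$, is at most $C\sum_{l\le J}b^{(J-l)/4}b^{l/d}\le Cb^{J/d}$.
\end{proof}

\begin{prop}\label{prop-cut}
There are $c_1,C_1>0$ such that, for both DLA and LERW, and for all integers $k\ge1$ and $1\le w\le m$,
\begin{align}
\PP\big[\mathsf b_m>C_1k^{1-2/d}m^{2/d}\big]&\le2e^{-k/2},\label{eq-b}\\
\PP\big[\mathsf n_m(C_1w^{2/d})<c_1mw\big]&\le2e^{-c_1m/w}.\label{eq-n}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-cut} we may work with LERW. For $i\le j$ let $Y(i,j)=\dist(\tau_i,\tau_j;\mcl G[\tau_i,\tau_j])$. This quantity is subadditive. Also $Y(j,j+1)\le2$, because $\rho_{\mcl L}(\tau_j,\tau_{j+1}-1)=0$. Since $\tau_w/w^2$ is tight, Lemma~\ref{lem-diam} gives a constant $A$ with
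\[
\PP\Big[\max_{j\le w}Y(0,j)\le Aw^{2/d}\Big]\ge\tfrac12\qquad\text{for all }w\ge1.
\]

For~\eqref{eq-b} we may assume $k\le m$, since $\mathsf b_m\le m$. Take $w=\lceil m/k\rceil$ and $\sigma_0=0$. Let $\sigma_{i+1}$ be the first $j>\sigma_i$ such that $Y(\sigma_i,j)>Aw^{2/d}$ or $j=\sigma_i+w$. By the strong Markov property, the increments $\sigma_{i+1}-\sigma_i$ are i.i.d., and each equals $w$ with probability at least $1/2$. Hoeffding's inequality gives $\PP[\sigma_{4k}<m]\le e^{-k/2}$. If $\sigma_{4k}\ge m$, then
\[
\max_{j\le m}Y(0,j)\le4k(Aw^{2/d}+2)\le Ck^{1-2/d}m^{2/d}.
\]
The same argument applies to the other side of the cut, and~\eqref{eq-b} follows.

For~\eqref{eq-n}, consider the events
\[
\big\{\tau_{(l+1)w}-\tau_{lw}>w^2,\ \ \diam\mcl G[\tau_{lw},\tau_{lw}+w^2]\le C_1w^{2/d}\big\},\qquad 0\le l<\lfloor m/w\rfloor.
\]
They are independent. If $C_1$ is large, Lemma~\ref{lem-diam} shows that their common probability is bounded below uniformly in $w$. Each one that occurs contributes $w^2$ distinct corners to $\mathsf n_m(C_1w^{2/d})$. A binomial tail bound finishes the proof.
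\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Theorem~\ref{thm-est}]
The proof is the same for DLA and LERW.

\medskip\noindent\textit{Step 1: the bounds in (a).}
The upper tail bound follows from~\eqref{eq-glue} and~\eqref{eq-b}. For the lower tail we may assume $\lambda\le m^{2/d}$, since $\mathsf D_m\ge1$. Let $w=\lceil\lambda^{-d/2}m\rceil$, so that $m/w\ge\lambda^{d/2}/2$. By~\eqref{eq-glue} and~\eqref{eq-n},
\[
\PP[\mathsf D_m\le w^{2/d}]\le2e^{-c_1m/w}+\PP\big[\Vol((C_1+1)w^{2/d})\ge c_1(m/w)w^2\big].
\]
This is $O(\lambda^{-\infty})$ by Theorem~\ref{thm-est}(ii). Since $\mathsf D_m$ is nondecreasing, the Borel--Cantelli lemma along powers of two now gives the upper bound in (c) and the last assertion of (c).

\medskip\noindent\textit{Step 2: a ball of small volume forces a long cluster.}
Fix $A\ge1$ with $c_1A\ge2C_0+2$, and then $\ep>0$ with $2C_0\ep^d<c_1/(2A)$. For large real $k$ and $m\ge Ak$, put
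\[
w=\lfloor m/(Ak)\rfloor,\qquad r(m,k)=\ep k^{1-2/d}m^{2/d},\qquad F(m,k)=\{\mathsf n_m(C_1w^{2/d})\ge c_1mw\}.
\]
By~\eqref{eq-n}, $\PP[F(m,k)^c]\le2e^{-(2C_0+2)k}$. Suppose that $F(m,k)$ occurs and that
\begin{equation}\label{eq-thin}
\Vol(r)\le2C_0k^{1-d}r^d\quad\text{for some }r\in[\tfrac12r(m,k),r(m,k)].
\end{equation}
Then $\Vol(r)\le2C_0\ep^dm^2/k<c_1mw$, so~\eqref{eq-glue} forces $\mathsf D_m+C_1w^{2/d}>r$. Since $w^{2/d}\le r(m,k)/(\ep k)$, we get $\mathsf D_m\ge r(m,k)/4$ once $k$ exceeds a constant.

\medskip\noindent\textit{Step 3: conclusion.}
For $C\le k\le c\log m$, Step 2 and Theorem~\ref{thm-est}(iii) give
\[
\PP[\mathsf D_m\ge r(m,k)/4]\ge e^{-C_0k}-2e^{-(2C_0+2)k}\ge\tfrac12e^{-C_0k}.
\]
Taking $k$ to be a large multiple of $\lambda^{d/(d-2)}$ proves (b).

Finally, let $k_m=\log\log m$. By Borel--Cantelli, a.s.\ $F(m,k_m)$ occurs for all large powers of two $m$. Since $2^{2/d}<2$, every large $r$ belongs to $[\frac12r(m,k_m),r(m,k_m)]$ for some power of two $m$, and then $k_m\sim\log\log r$. By Theorem~\ref{thm-est}(iv), condition~\eqref{eq-thin} with $k=k_m$ holds for infinitely many such $m$. Step 2 gives the lower bound on the limsup in (c).
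\end{proof}

\section{Liouville quantum gravity and its metric}\label{sec-lqg}

\subsection{The quantum cone}

Put $\gamma=\sqrt2$, $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d$. Let $h$ be the field of a $\gamma$-quantum cone $(\CC,h,0,\infty)$ in the circle average embedding~\cite{DMS}. Let $\mu$ be its area measure and $D$ its metric~\cite{DDDF,GM}. The metric is geodesic and proper, and it induces the Euclidean topology. Adding a continuous function $f$ to $h$ multiplies area locally by $e^{\gamma f}$ and $D$-length by $e^{\xi f}$. The exponent $d$ here is the ball volume exponent of the UITM, by~\cite{DG}.

Let $\hig$ be an independent whole-plane Gaussian free field (GFF), taken modulo the period used in imaginary geometry~\cite{MS}. It determines a whole-plane space-filling SLE$_8$ curve $\eta$. We parametrize $\eta$ by $\mu$-area with $\eta(0)=0$. For times $s,t$ we abbreviate $D(s,t)=D(\eta(s),\eta(t))$. We use the following known facts.

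\begin{enumerate}
\item[(P1)] \emph{Mating of trees}~\cite[Theorem 1.9 and Section 8]{DMS}. The boundary length process $Z=(Z^L,Z^R)$ of $\eta$ is a pair of independent two-sided Brownian motions. We choose units so that each has variance $|t|/2$. The curve $\eta$ maps the trees coded by $Z^L$ and $Z^R$ to the two trees of flow lines of $\hig$, measured by quantum length. We have $\eta(s)=\eta(t)$ iff $s$ and $t$ are joined by a finite chain of pairs on each of which $\rho_{Z^L}$ or $\rho_{Z^R}$ vanishes. The set $\CC\setminus\eta(\RR\setminus(0,1))$ is the interior of the topological disk $\eta([0,1])$, and it a.s.\ contains $\eta(s)$ for each fixed $s\in(0,1)$.

\item[(P2)] \emph{Stationarity and scaling}~\cite[Theorem 1.9 and Proposition 4.13]{DMS}; see also~\cite{GS}. The law of the curve-decorated surface is unchanged by recentering at $\eta(t)$ for fixed $t$, and by adding a constant to $h$. The latter operation multiplies time, $Z$ and $D$ by $\lambda$, $\lambda^{1/2}$ and $\lambda^{1/d}$, for an arbitrary $\lambda>0$.

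\item[(P3)] \emph{Locality}. For an open set $U$, the field $h|_U$ determines $\mu|_U$ and the internal metric of $D$ on $U$~\cite{GM}. The field $\hig|_U$ determines the segments of $\eta$ and the flow line arcs compactly contained in $U$; see~\cite{MS} and~\cite[Lemma 2.4]{GMS}. Since quantum area and length are local, the two restrictions together determine the parametrizations of these segments up to time shifts, the increments of $Z$ along them, and the paths of the two trees in $U$ with their lengths.

\item[(P4)] \emph{Radial and lateral parts}~\cite[Section 4]{DMS}. Let $\Theta_u$ be the average of $h$ on $\{|z|=e^{-u}\}$, minus $Qu$. For $u\ge0$ this is a standard Brownian motion from $0$ with drift $\gamma-Q<0$. The lateral part $h^\dagger$, obtained by subtracting the circle averages from $h$, is independent of $\Theta$. In the coordinates $z=e^{-u+i\vartheta}$ it is a centered Gaussian field with covariance
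\begin{equation}\label{eq-lateral}
\sum_{n\ge1}n^{-1}e^{-n|u-u'|}\cos n(\vartheta-\vartheta').
\end{equation}
In particular, it is stationary and ergodic in $u$. The field $\hig$ has the same decomposition, with a stationary Brownian motion on a circle as its radial part.

\item[(P5)] \emph{Annuli}~\cite[Propositions 3.1 and 3.9]{DFGPS}. Put $\An_u=\{e^{-u-1}<|z|<e^{-u}\}$ and $s_u=e^{\xi\Theta_u}$. Uniformly in $u\ge1$, the following holds with probability $1-O(A^{-\infty})$. Every path across $\An_u$ has length at least $s_u/A$. Moreover, there are a loop in $\An_u$ surrounding $0$ and a path across both $\An_u$ and $\An_{u+1}$, each of length at most $As_u$. Also, $\diam(\An_u;D)/s_u$ has a moment of some positive order bounded in $u\ge1$. Small moments of $s_u$ decay exponentially, so summing over $u$ gives
\begin{equation}\label{eq-disk}
\PP[e^{-1}\DD\not\subset B(0,R)]\le CR^{-c},
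\end{equation}
where $\DD$ is the open unit disk.

\item[(P6)] \emph{Moments}. Both $\diam(\eta([0,1]);D)$ and $\mu(B(0,1))$ have finite moments of all positive orders. The first statement is~\cite[Proposition 3.12]{GS}. The second is proved in~\cite[Proposition 3.1]{AFS} for a whole-plane GFF plus $\gamma\log|\cdot|^{-1}$, which agrees in law with $h$ on $\DD$. To transfer it, put $\ep=\lambda^{-1/(2d)}$. Then $\PP[\mu(B(0,1))>\lambda]=\PP[\mu(B(0,\ep))>\lambda^{1/2}]$ by (P2), and $B(0,\ep)\subset\DD$ with probability $1-O(\lambda^{-\infty})$ by (P5).
\end{enumerate}

\subsection{Cells near the root}

We call $\eta([i,i+1])$ the $i$th \emph{cell}, and we write $Y_i$ for its $D$-diameter. Suppose that $\sim$ is a symmetric random relation on $\ZZ$ and that $E_i$ are events, all jointly stationary. Summing over $i$ and shifting by $-i$ gives the mass transport bound
\begin{equation}\label{eq-mtp}
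\PP[E_i\text{ occurs for some }i\sim0]\le\EE\big[\mathbf 1_{E_0}\#\{i:i\sim0\}\big].
\end{equation}

\begin{lem}\label{lem-cells}
For $K\ge1$, let $N_K$ be the number of cells within distance $K$ of cell $0$. Then $\|N_K\|_p\le C_pK^d$ for all $p\ge1$. Moreover, for $f\in\{Z^L,Z^R\}$, the variable $\sup\{D(0,u):\rho_f(0,u)\le1\}$ has all positive moments.
\end{lem}

\begin{proof}
Write $i\sim j$ if cells $i$ and $j$ are within distance $1$. Cells have unit area, so for $y\ge1$ stationarity gives
\[
\PP[\exists i\sim0:Y_i>y\ge Y_0]\le\EE\big[\mathbf 1_{Y_0>y}\#\{i\sim0:Y_i\le y\}\big]\le\EE\big[\mathbf 1_{Y_0>y}\,\mu(B(0,3Y_0))\big].
\]
By (P2) and (P6) this is $O(y^{-\infty})$. If $Y_i\le y$ for all $i\sim0$, then $N_1\le\mu(B(0,3y))$. So $N_1$ has all moments. Grouping cells into blocks of $\lceil K^d\rceil$ and scaling shows that $N_K$ is stochastically dominated by $\lceil K^d\rceil N_1$.

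Now write $i\approx j$ if the intervals $[i,i+1]$ and $[j,j+1]$ are within $\rho_f$-distance $1$, and let $N'=\#\{i:i\approx0\}$. By Pitman's theorem~\cite{Pit}, $\rho_f(1,1+u)$ and $\rho_f(0,-u)$, for $u\ge0$, are multiples of three-dimensional Bessel processes independent of $f|_{[0,1]}$. If $0\ne i\approx0$, then one of them is at most $x=1+2\osc(f;[0,1])$ at some time in the corresponding unit interval. By transience and scaling, the number of unit intervals in which such a process visits $[0,x]$ is dominated by $Cx^2$ times a geometric variable. Hence $N'$ has all moments.

By~\eqref{eq-mtp}, with probability $1-O(y^{-\infty})$ we have $Y_i\le y$ for all $i\approx0$. The image of the unit $\rho_f$-ball about $0$ is connected and is covered by these cells. Its diameter is then at most $yN'$.
\end{proof}

By~\eqref{eq-mtp}, Lemma~\ref{lem-cells} and H\"older's inequality, for stationary events $E_i$, $K\ge1$ and $\ep\in(0,1)$,
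\begin{equation}\label{eq-union}
\PP[E_i\text{ occurs for some cell $i$ meeting }B(0,K)]\le C_\ep K^d\,\PP[E_0]^{1-\ep}.
\end{equation}

\subsection{Covariant sets of finite range}

We allow the cone to carry an independent Poisson process of times, of any rate. Equivalently, it carries a Poisson process in $\CC$ with intensity a multiple of $\mu$.

\begin{defn}
A random set $\mcl B\subset\CC$ is \emph{covariant} if it is defined from the decorated surface by a measurable rule that commutes with affine changes of coordinates and with shifts of time. It has \emph{range} $r$ if, for every deterministic open $U$, the set $\{x\in\mcl B:B(x,r)\subset U\}$ is determined by the restrictions to $U$ of $h$, $\hig$ and the Poisson points. We put
\[
\hit_r(\mcl B)=\PP[\mcl B\cap B(0,r)\ne\emptyset].
\]
\end{defn}

Constants in our statements about covariant sets never depend on the rule or on the Poisson rate. So we may rescale freely using (P2).

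\begin{lem}\label{lem-union}
If $\mcl B$ is covariant, $r>0$, $K\ge1$ and $\ep\in(0,1)$, then $\hit_{Kr}(\mcl B)\le C_\ep K^d\,\hit_r(\mcl B)^{1-\ep}$.
\end{lem}

\begin{proof}
We may take $r=1$. Let $E_i$ be the event that $\mcl B$ meets cell $i$. Splitting $[0,1]$ into $n$ equal parts gives $\PP[E_0]\le n\hit_1(\mcl B)+n\PP[Y_0>n^{1/d}]$. Take $n=\lceil\hit_1(\mcl B)^{-\ep/2}\rceil$, or let $n\to\infty$ if $\hit_1(\mcl B)=0$. Then $\PP[E_0]\le C_\ep\hit_1(\mcl B)^{1-\ep/2}$ by (P6). Now apply~\eqref{eq-union} with $\ep/2$.
\end{proof}

\section{Proof of Theorems~\ref{thm-bilip} and~\ref{thm-est} conditional on two propositions}\label{sec-compare}

Let $\Pi_j$, $j\ge1$, be independent Poisson processes on $\RR$ with rates $8\cdot2^{-5j/4}$, independent of the cone and of $\eta$.

\begin{defn}
A time $t$ is \emph{$k$-calm} if, for every integer $j\ge k$,
\[
\osc(Z;[t-2j,t+2j])\le j^{0.55}\qquad\text{and}\qquad\Pi_j\cap[t-2^j,t+2^j]=\emptyset.
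\]
\end{defn}

By Borel--Cantelli, a.s.\ every time is $k$-calm for some $k$.

\begin{prop}\label{prop-kmt}
There are a constant $k_*$, a coupling of $\mcl Z$ with $(Z,(\Pi_j))$, and a random vector $z\in\RR^2$ such that a.s.
\[
|\mcl Z_t-Z_t-z|\le5k\qquad\text{for every integer $k\ge k_*$ and every $k$-calm time $t$.}
\]
\end{prop}

\begin{prop}\label{prop-sparse}
There are $a,p_*\in(0,1)$ with the following property. Let $\mcl B$ be a covariant set of range $r$, and suppose that $\hit_r(\mcl B)\le p\le p_*$ and $1\le r\le p^{-20}$. Let $R\ge1$. With probability at least $1-p^aR^{-a}$, there is a family of $D$-balls, with radii at least $r$, such that:
\begin{itemize}
\item the balls cover all points of $B(0,10R)$ that lie in $B(x,r)$ for some $x\in\mcl B$;
\item for every path in $\CC$ of $D$-length $\ell$, the radii of the balls it meets sum to at most $p^a(\ell+R^{1-a})$.
\end{itemize}
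\end{prop}

We assume both propositions in this section, and we couple $M$ with the cone through Proposition~\ref{prop-kmt}.

\subsection{Two families of defects}

For an integer $k$, let $\mcl A_k$ be the set of points $\eta(t)$ for which at least one of the following holds:
\begin{enumerate}
\item[(A1)] $\osc(Z;[t-2k,t+2k])>k^{0.55}$;
\item[(A2)] $D(t,u)>k$ for some $u$ with $\min\{|t-u|,\rho_{Z^L}(t,u),\rho_{Z^R}(t,u)\}\le100k$;
\item[(A3)] $\mu(B(\eta(t),3k))>k^4$.
\end{enumerate}
Put $\bar r_k=2^{21k/(20d)}$. Let $\mcl P_k$ be the set of points $\eta(t)$ for which $[t-2^k,t+2^k]$ either meets $\Pi_k$ or is not mapped by $\eta$ into $B(\eta(t),\bar r_k)$.

\begin{lem}\label{lem-defects}
The sets $\mcl A_k$ and $\mcl P_k$ are covariant, with ranges $10k$ and $\bar r_k$. Moreover, $\hit_{10k}(\mcl A_k)=O(k^{-\infty})$, and $\hit_{\bar r_k}(\mcl P_k)\le2^{-k/20}$ for large $k$.
\end{lem}

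\begin{proof}
Covariance is clear. To decide (A2), it suffices to follow $\eta$ and the tree paths from $\eta(t)$ until they leave $B(\eta(t),k)$. If (A2) fails, the segment in (A1) lies in that ball. So $\mcl A_k$ has range $10k$ by (P3). The same reasoning applies to $\mcl P_k$.

Since $2<d<4$, Lemma~\ref{lem-cells}, (P6) and scaling show that the following hold with probability $1-O(k^{-\infty})$:
\begin{itemize}
\item $\osc(Z;[-3k,3k])\le k^{0.55}$ and $\mu(B(0,4k))\le k^4$;
\item $D(0,u)\le k/2$ whenever $\min\{|u|,\rho_{Z^L}(0,u),\rho_{Z^R}(0,u)\}\le101k$.
\end{itemize}
In that case no $t\in[0,1]$ satisfies (A1), (A2) or (A3). Now~\eqref{eq-union} gives the bound for $\mcl A_k$.

The probability that some $t\in[0,2^k]$ satisfies the condition defining $\mcl P_k$ is at most $C2^{-k/4}$, by (P6). Rescale time by $2^k$, and apply~\eqref{eq-union} with $K^d=2^{k/20}$ and $\ep=1/2$. This gives $\hit_{\bar r_k}(\mcl P_k)\le C2^{k/20-k/8}$.
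\end{proof}

Fix a large integer $k_0\ge k_*$. We require that, for all $k\ge k_0$, we have $\bar r_k\ge10k$ and Proposition~\ref{prop-sparse} applies to each of $\mcl A_k$ and $\mcl P_k$ with some $p$ satisfying $p^a\le k^{-7}$. Define
\[
\mcl N_k=\bigcup_{y\in\mcl A_k\cup\mcl P_k}B(y,10k),\qquad
\kappa(x)=\min\{k\ge k_0:x\notin\mcl N_j\text{ for all }j\ge k\}.
\]

\subsection{Comparison away from the defects}

\begin{lem}\label{lem-local}
Suppose that $\kappa(x)\le k$.
\begin{enumerate}
\item[(i)] If $i\in\ZZ$ and $\eta(i)=x$, then cell $i$ lies in $B(x,k)$, and $D(i,i')\le k$ for each $\mcl G$-neighbor $i'$ of $i$.
\item[(ii)] If $\eta(s),\eta(t)\in B(x,1)$, then $\lfloor s\rfloor$ and $\lfloor t\rfloor$ are joined by a path in $\mcl G$ with at most $k^4$ vertices, all mapped by $\eta$ into $B(x,k+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: comparing the trees.}
By the definition of $\kappa$, for each $j\ge k$ the ball $B(x,10j)$ avoids $\mcl A_j$, and every time mapped into this ball is $j$-calm. Let $f$ be a coordinate of $Z$ and $g$ the same coordinate of $\mcl Z-z$. We claim that if $\eta(t)\in B(x,1)$ and $u\in\RR$, then
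\begin{equation}\label{eq-claim}
\min\{\rho_f(t,u),\rho_g(t,u)\}\le30k\quad\Longrightarrow\quad|\rho_f(t,u)-\rho_g(t,u)|\le20k\ \text{ and }\ D(t,u)\le k.
\end{equation}

Let $w$ and $w'$ minimize $f$ and $g$, respectively, between $t$ and $u$. Let $j\ge k$ be the least integer such that $t,u,w,w'$ are all $j$-calm. Then $|f-g|\le5j$ at these four times. Hence $|\rho_f(t,u)-\rho_g(t,u)|\le20j$ and $f(w')\le f(w)+10j$. It follows that $\rho_f(t,u)$ and $\rho_f(t,w)$ are at most $50j$, and that $\rho_f(t,w')\le60j$.

Since $\eta(t)\notin\mcl A_j$, all four times are mapped into $B(\eta(t),j)\subset B(x,10(j-1))$. If $j>k$, they would all be $(j-1)$-calm, contrary to the choice of $j$. So $j=k$, which proves~\eqref{eq-claim}.

If $i$ and $i'$ are adjacent in $\mcl G$, then $|i-i'|=1$ or one of the two discrete tree distances between them vanishes. So (i) follows from~\eqref{eq-claim} and the failure of (A2).

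\medskip\noindent\textit{Step 2: connectivity.}
Let $H=\{i\in\ZZ:\eta(i)\in B(x,k+1)\}$. The failure of (A2) shows that the cells indexed by $H$ lie in $B(x,3k)$. The failure of (A3) then gives $\#H\le k^4$. Also, $\lfloor t\rfloor\in H$ whenever $\eta(t)\in B(x,1)$.

Suppose that $\eta(t)\in B(x,1)$ and $\rho_f(t,u)=0$. By~\eqref{eq-claim}, the set $\{i\in\ZZ:\rho_g(\lfloor t\rfloor,i)\le25k\}$ contains $\lfloor u\rfloor$ and is contained in $H$. It is connected by~\eqref{eq-treeball}. By (P1), the component of $\lfloor t\rfloor$ in the graph induced by $H$ therefore depends only on the point $\eta(t)\in B(x,1)$.

The points assigned to a given component are those points of $B(x,1)$ that lie in its cells. These finitely many closed sets partition the connected set $B(x,1)$, so only one is nonempty. This proves (ii).
\end{proof}

\subsection{Comparison at large scales}

\begin{lem}\label{lem-global}
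There are $c_0,C>0$ such that, for each large $R$, the following hold with probability at least $1-R^{-a}$.
\begin{enumerate}
\item[(i)] Let $\eta(s),\eta(t)\in B(0,R)$, and let $P$ be a $D$-geodesic between them. Then $\lfloor s\rfloor$ and $\lfloor t\rfloor$ are joined by a path in $\mcl G$ of length at most $C(D(s,t)+R^{1-a})$, whose vertices are mapped by $\eta$ to within distance $2R^{1-a}$ of $P$.
\item[(ii)] If $i_0,\dots,i_N$ is a path in $\mcl G$ with $\eta(i_n)\in B(0,10R)$ for $n<N$, then $D(i_0,i_N)\le2k_0N+R^{1-a}$.
\item[(iii)] $\Vol(c_0R)\le\mu(B(0,R))$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop-sparse} to $\mcl A_k$ and $\mcl P_k$ for all $k\ge k_0$. With probability at least $1-R^{-a}$, we obtain for each such $k$ a family $\mcl I_k$ of balls, with radii at least $10k$, which covers $\mcl N_k\cap B(0,10R)$. Every path $P$ of length $\ell$ satisfies
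\begin{equation}\label{eq-islands}
\sum_{I\in\mcl I_k:\ I\cap P\ne\emptyset}\operatorname{rad}(I)\le k^{-6}(\ell+R^{1-a}).
\end{equation}
Taking $P$ to be constant shows that $\kappa\le R^{1-a}$ on $B(0,10R)$. Note also that $\kappa(x)=k+1>k_0$ implies $x\in\mcl N_k$.

For (i), let $\ell=D(s,t)$ and take points $x_0,\dots,x_{\lfloor\ell\rfloor}$ at unit spacing along $P$, starting at $\eta(s)$. Concatenate the paths given by Lemma~\ref{lem-local}(ii) at these points. A ball $I$ contains at most $3\operatorname{rad}(I)$ of the $x_n$. By~\eqref{eq-islands}, the total length is at most
\[
\sum_n\kappa(x_n)^4\le k_0^4(\ell+1)+3\sum_{k\ge k_0}(k+1)^4k^{-6}(\ell+R^{1-a})\le C(\ell+R^{1-a}).
\]

For (ii), put $x_n=\eta(i_n)$. If $n<N$ and $\kappa(x_n)=k_0$, then $D(x_n,x_{n+1})\le k_0$ by Lemma~\ref{lem-local}(i). If instead $\kappa(x_n)=k+1>k_0$, assign to $n$ a ball $I(n)\in\mcl I_k$ containing $x_n$. In this case $D(x_n,x_{n+1})\le k+1\le\operatorname{rad}(I(n))$.

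Build a subsequence starting at $n=0$. If no ball is assigned to the current index $n$, move to $n+1$. Otherwise move to $n'+1$, where $n'$ is the last index with $I(n')=I(n)$. A move of the second kind covers distance at most $3\operatorname{rad}(I(n))$, and no ball is used twice. Join successive points of the subsequence by geodesics. The resulting path meets every ball that was used, so its length $\ell$ satisfies
\[
\ell\le k_0N+3\sum_{k\ge k_0}k^{-6}(\ell+R^{1-a})\le k_0N+\tfrac12(\ell+R^{1-a}).
\]
This proves (ii).

For (iii), take $c_0=1/(20k_0)$. By~\eqref{eq-GM} and (ii), applied to successive initial segments of a path, each corner $i$ counted by $\Vol(c_0R)$ has $\eta(i)\in B(0,R/2)$. Its cell lies in $B(0,R)$ by Lemma~\ref{lem-local}(i), and has unit area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bilip}]
The upper bound follows from Lemma~\ref{lem-global}(i) and~\eqref{eq-GM}. For the lower bound, apply Lemma~\ref{lem-global}(ii) to a $\mcl G$-geodesic from $i$ to $j$, stopped if its image leaves $B(0,10R)$. Whether or not it is stopped, its endpoints are at $D$-distance at least $D(i,j)$. Hence $D(i,j)\le2k_0\dist(i,j;\mcl G)+R^{1-a}$, and~\eqref{eq-GM} finishes the proof.
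\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm-est}}

\begin{proof}[Proof of Theorem~\ref{thm-est}(i)]
By (P1), the points $\eta(s)$ and $\eta(t)$ a.s.\ lie in the connected open set $U=\CC\setminus\eta(\RR\setminus(0,1))$. So they are joined inside $U$ by a concatenation of finitely many short $D$-geodesics. Given $\delta>0$, choose $A$ so that, with probability at least $1-\delta$, this can be done with at most $A$ geodesics which lie in $B(0,A)$ and stay at distance at least $1/A$ from $\CC\setminus U$.

Rescale time by $n$, and apply Lemma~\ref{lem-global}(i) to each geodesic with $R=An^{1/d}$. For large $n$ we have $2R^{1-a}<n^{1/d}/A$, so the resulting paths in $\mcl G$ use only times in $[0,n]$. Their total length is at most $CA^2n^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-est}(ii)]
Fix $p>0$. If $r^a\ge\lambda^p$, then Lemma~\ref{lem-global}(iii) and (P6) bound the probability by $O(\lambda^{-p})$. Otherwise, put $k=\lceil\lambda^{1/(2d)}\rceil$. By Lemmas~\ref{lem-union} and~\ref{lem-defects}, the probability that some $\mcl N_j$ with $j\ge k$ meets $B(0,4kr)$ is at most $r^dO(k^{-\infty})=O(\lambda^{-\infty})$. If none does, then $\kappa\le k$ on this ball. Lemma~\ref{lem-local}(i) and~\eqref{eq-GM} then give $\Vol(r)\le\mu(B(0,4kr))$. By (P6), the right side exceeds $\lambda r^d$ with probability $O(\lambda^{-\infty})$.
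\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-est}(iii) and (iv)]
We look for $k$ consecutive annuli of comparable quantum size, which together form a long tube. Let $k$ be a large integer. Let $t$ be the first nonnegative multiple of $k$ such that $|\Theta_{t+u}-\Theta_t|\le1$ for all $u\in[0,k]$. The successive trials are independent, and each succeeds with probability at least $e^{-C'k}$, for a constant $C'\ge1$.

Let $\ell_u$ be the distance across $\An_u$ and $\nu_u$ the area of $\An_u$, both for the field $h^\dagger-Q\log|\cdot|$. By (P4), these sequences are stationary, ergodic and independent of $\Theta$. We have $\ell_0>0$ and $\EE[\nu_0]<\infty$. Also, $t+k$ is a stopping time for $\Theta$. So, given $\Theta|_{[0,t+k]}$, the variable $e^{-\gamma\Theta_{t+k}}\mu(e^{-t-k}\DD)$ has the law of $\mu(\DD)$. Under this conditioning, with probability tending to $1$ uniformly as $k\to\infty$,
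\[
\sum_{u=t}^{t+k-1}\ell_u\ge ck,\qquad\sum_{u=t}^{t+k-1}\nu_u\le Ck,\qquad\mu(e^{-t-k}\DD)\le ke^{\gamma\Theta_{t+k}}.
\]
On this event, for a small constant $c'$, the radius $R=c'ke^{\xi\Theta_t}$ satisfies $B(0,R)\subset e^{-t}\DD$. Since $\gamma=\xi d$, it follows that
\begin{equation}\label{eq-tube}
\mu(B(0,R))\le Ck^{1-d}R^d.
\end{equation}

If $t=0$, then $R=c'k$ is deterministic. By scaling,~\eqref{eq-tube} therefore holds for each fixed $R$ with probability at least $\frac12e^{-C'k}$. Together with Lemma~\ref{lem-global}(iii), this proves (iii).

With probability tending to $1$, we have $t\le e^{2C'k}$ and $|\log R|\le e^{3C'k}$. Rescale distances by $\exp(2e^{3C'k})$. We find that, with probability tending to $1$, inequality~\eqref{eq-tube} holds for some $R$ with $e^{3C'k}\le\log R\le3e^{3C'k}$. Hence a.s.\ this happens for infinitely many $k$, and then $k\asymp\log\log R$. By Lemma~\ref{lem-global}(iii) and Borel--Cantelli along powers of two, a.s.\ $\Vol(c_0R/2)\le\mu(B(0,R))$ for all large $R$. This proves (iv).
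\end{proof}

\section{Proof of Proposition~\ref{prop-kmt}}\label{sec-kmt}

In the usual dyadic coupling, each scale contributes a rounding error of order one. We instead round the Brownian motion once, at the start, and then couple two lattice-valued processes. At most scales they take exactly the same step.

\begin{proof}[Proof of Proposition~\ref{prop-kmt}]
\textit{Step 1: the construction in one dimension.}
Fix a large $N$. Let $W$ be a standard two-sided Brownian motion, with $W_{-2^N}$ uniform on $[-1,1]$ and independent of the increments. For $t\in\ZZ$, let $\widehat W_t$ be the point of $t+2\ZZ$ nearest to $W_t$. We construct a simple random walk $S$ on $[-2^N,2^N]$ with $S_{-2^N}=0$. By the local central limit theorem, we can use $\widehat W_{2^N}$ and independent randomness to sample $S_{2^N}$ so that the two agree with probability $1-o(1)$.

Next we bisect intervals, level by level. Consider an interval $I=[s,s']$ of length $\ell$ with midpoint $o$. Let $F$ be the conditional distribution function of $\widehat W_o$ given everything revealed so far, and write $F\{x\}$ for its atom at $x$. Reveal $\widehat W_o$ and an independent uniform variable $V_I\in[0,1]$, and put
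\[
U=F(\widehat W_o-2)+V_I\,F\{\widehat W_o\}.
\]
Then $U$ is uniform and independent of the past. Define $S_o$ to be the $U$-quantile of the midpoint of a random walk bridge from $S_s$ to $S_{s'}$. This gives $S$ the correct law.

When a walk bridge from $\widehat W_s$ to $\widehat W_{s'}$ exists, let $H$ be the distribution function of its midpoint, and let $S'_o$ be the $U$-quantile of $H$. Bridges are stochastically monotone in their endpoints and commute with translations. Therefore
\begin{equation}\label{eq-error}
|S_o-\widehat W_o|\le\max\{|S_s-\widehat W_s|,|S_{s'}-\widehat W_{s'}|\}+|S'_o-\widehat W_o|.
\end{equation}

\medskip\noindent\textit{Step 2: the error in one bisection.}
Call $I$ \emph{marked} if $V_I\notin[\ell^{-1/4},1-\ell^{-1/4}]$. Suppose that $\ell$ is large and $\osc(W;[s-\ell,s'+\ell])\le\ell^{0.55}$. We claim that
\begin{equation}\label{eq-step}
|S'_o-\widehat W_o|\le2,\qquad\text{and $S'_o=\widehat W_o$ if $I$ is not marked.}
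\end{equation}

To estimate $F$ and $H$ we use only that the previously revealed values of $\widehat W$ in $[s-\ell,s'+\ell]$ differ by at most $2\ell^{0.55}$. Let $\varphi$ be the centered Gaussian density of variance $\ell/4$. For $x\in o+2\ZZ$, put $y=x-(\widehat W_s+\widehat W_{s'})/2$, and suppose $|y|\le100\ell^{0.55}$.

By Stirling's formula, an $n$-step walk has displacement $j\in n+2\ZZ$, with $|j|\le n/2$, with probability $2(2\pi n)^{-1/2}\exp(-j^2/(2n)+O(n^{-1}+j^4n^{-3}))$. Hence
\[
H\{x\}=2\varphi(y)\big(1+O(\ell^{-0.8})\big).
\]

Let $\zeta$ be the average of the rounding errors $W_s-\widehat W_s$ and $W_{s'}-\widehat W_{s'}$. The Markov property of $W$ and a Taylor expansion give
\[
F\{x\}=\EE\Big[\int_{-1}^1\varphi(y+w-\zeta)\,dw\,\Big|\,\text{past}\Big]
=2\varphi(y)\Big(1+\frac{4y}{\ell}\,\EE[\zeta\mid\text{past}]+O(\ell^{-0.9})\Big).
\]
Condition further on the exact values of $W$ at all revealed times other than $s$. The revealed times next to $s$ are at distance $\ell/2$ or $\ell$. So $W_s-\widehat W_s$ has a conditional density on $[-1,1]$ whose logarithmic derivative is $O(\ell^{-0.45})$, and its conditional mean is $O(\ell^{-0.45})$. The same holds at $s'$. We conclude that
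\[
F\{x\}=2\varphi(y)\big(1+O(\ell^{-0.9})\big).
\]

Now let $|y|\le4\ell^{0.55}$, and sum these estimates over the tail on the same side as $y$. The sum of $\varphi$ over that tail is $O(\ell^{1/2}\varphi(y))$. By the Gaussian and Hoeffding tail bounds, the mass that $F$ or $H$ places beyond $100\ell^{0.55}$ is $O(\ell^{-1}\varphi(y))$. Thus
\[
|F(x)-H(x)|\le C\ell^{-0.3}\varphi(y).
\]
Apply this at $x=\widehat W_o$ and at $x=\widehat W_o-2$. The atoms of $F$ and $H$ at $\widehat W_o$ and at its lattice neighbors are all asymptotic to one another. Hence $H(\widehat W_o-4)<U\le H(\widehat W_o+2)$. If $I$ is not marked, then $H(\widehat W_o-2)<U\le H(\widehat W_o)$, because $\ell^{-0.3}=o(\ell^{-1/4})$. This proves~\eqref{eq-step}.

\medskip\noindent\textit{Step 3: two dimensions.}
The processes $Z^L\pm Z^R$ are independent standard Brownian motions, and $\mcl L\pm\mcl R$ are independent simple random walks. Run the construction independently for the two signs. An interval of length $2^j$ is marked for some sign with probability at most $4\cdot2^{-j/4}$. The marks are independent of each other and of $Z$. So we can construct the processes $\Pi_j$, independently of $Z$, so that for all $j\ge k_*$ every marked interval of length $2^j$ contains a point of $\Pi_j$.

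Suppose that the endpoint values at time $2^N$ agree, and let $t\in[-2^N,2^N]$ be $k$-calm with $k\ge k_*$. Let $I\ni t$ be a largest interval of the scheme with length at most $k$. Step 2 applies to every strict ancestor of $I$. The ancestors of length at least $2^k$ are not marked, and there are at most $k$ others. By~\eqref{eq-error} and~\eqref{eq-step}, $|S-\widehat W|\le2k$ at the endpoints of $I$. Therefore, for both signs,
\[
|S_t-W_t|\le2k+1+k+k^{0.55}\le5k.
\]
Recentering the processes at time $0$ produces the vector $z$.

\medskip\noindent\textit{Step 4: the limit.}
Extend the walk to all times by independent steps. The bound at $t=0$ shows that $z$ is tight as $N\to\infty$, so we can take a subsequential limit of the joint laws. The marginal law of $(Z,(\Pi_j))$ does not depend on $N$, so the convergence is stable. Once $(Z,(\Pi_j))$ is fixed, the required bound on any bounded time interval is a closed condition on $(\mcl Z,z)$. It therefore holds a.s.\ in the limit.
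\end{proof}

\section{Proof of Proposition~\ref{prop-sparse}}\label{sec-sparse}

We show that two well-separated defects are much less likely than one, and then we iterate.

\subsection{A separating annulus}

\begin{lem}\label{lem-annulus}
Fix an integer $b\ge1$, and put $r=K^{-3}$. With probability $1-O(K^{-\infty})$, we have $B(0,3K^2r)\subset e^{-1}\DD$, and there is an integer $t\in[2,K]$ such that
\[
B(0,2r)\subset e^{-t-b-1}\DD\qquad\text{and}\qquad B(0,Kr/4)\text{ contains a loop surrounding }e^{-t}\overline\DD.
\]
\end{lem}

\begin{proof}
Put $\Lambda=K^{1/10}$. By (P4) and (P5), the following hold with probability $1-O(K^{-\infty})$:
\begin{itemize}
\item for every integer $u\ge1$, the path bounds in (P5) hold with $A=\Lambda+u$;
\item $s_v\le\Lambda s_u$ whenever $u,v\in[0,2\Lambda]$ and $|u-v|\le b+2$;
\item $s_u\le e^{-cu}$ for all $u\ge\Lambda$.
\end{itemize}
Assume these, and take $K$ large. Since $s_0=1$, the distance across $\An_1$ is at least $1/(3\Lambda^2)>3K^2r$. This gives the first assertion.

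Let $t$ be the last integer with $s_t\ge\Lambda^5r$. Then $2\le t\le\Lambda$. The distance across $\An_{t+b+1}$ is at least $\Lambda^3r/3>2r$, so $B(0,2r)\subset e^{-t-b-1}\DD$. Also, $s_u\le\Lambda^6r$ for all integers $u\ge t-1$. The loops and crossing paths of (P5) with $u\ge t-1$ form a connected set accumulating at $0$. Their total length is at most
\[
2\sum_{u\ge t-1}(\Lambda+u)s_u\le5\Lambda^8r<Kr/4.
\]
So the loop in $\An_{t-1}$ lies in $B(0,Kr/4)$.
\end{proof}

\subsection{Pairs of defects}

We use the two-function form of Nelson's theorem~\cite{Nel}. Suppose that two jointly Gaussian linear spaces of centered variables have all mutual correlations at most $\varrho$ in absolute value. If $f$ and $g$ are nonnegative and measurable with respect to the first and second space, respectively, then
\begin{equation}\label{eq-nelson}
\EE[fg]\le\|f\|_{1+\varrho}\,\|g\|_{1+\varrho}.
\end{equation}
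By~\eqref{eq-lateral}, the Fourier modes of the lateral parts of $h$ and $\hig$ are independent stationary Ornstein--Uhlenbeck processes in $u$, with rates at least $1$. Hence~\eqref{eq-nelson} applies, with $\varrho=e^{-b}$, to the lateral parts on $\{u\le t\}$ and on $\{u\ge t+b\}$.

\begin{lem}\label{lem-pairs}
There are $\theta,C>0$ such that the following holds. Let $\mcl B$ be a covariant set of range $r$, let $K$ be large, and put
\[
\mcl B'=\{x\in\mcl B:\ Kr<D(x,y)\le K^2r\text{ for some }y\in\mcl B\}.
\]
Then $\mcl B'$ is covariant with range $2K^2r$, and
\[
\hit_{2K^2r}(\mcl B')\le K^C\,\hit_r(\mcl B)^{1+2\theta}+O(K^{-\infty}),
\]
with an error term that does not depend on $\mcl B$ or $r$.
\end{lem}

\begin{proof}
The first assertion is immediate. For the second, rescale so that $r=K^{-3}$, and write $p=\hit_r(\mcl B)$. By Lemma~\ref{lem-union} we may assume $p>0$.

\medskip\noindent\textit{Step 1: ordering the pair.}
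Let $\mcl B''$ be the set of $x\in\mcl B'$ for which $y$ can be chosen so that $B(y,Kr/2)$ lies in the unbounded component of $\CC\setminus B(x,Kr/2)$. This set is covariant. Given two disjoint compact connected sets in $\CC$, the one containing a point of largest modulus lies in the unbounded complementary component of the other. So in each pair $x,y$ as in the lemma, at least one point belongs to $\mcl B''$. By Lemma~\ref{lem-union},
\begin{equation}\label{eq-order}
\hit_{2K^2r}(\mcl B')\le\hit_{3K^2r}(\mcl B'')\le C_\ep K^{2d}\,\hit_r(\mcl B'')^{1-\ep}.
\end{equation}

Suppose that the event of Lemma~\ref{lem-annulus} occurs, and that $x\in\mcl B''\cap B(0,r)$ has partner $y$. Then $B(x,Kr/2)$ contains the loop of that lemma, so $B(y,r)$ lies outside the loop. Hence, for some integer $t\in[2,K]$, both of the following events occur:
\begin{align*}
E_t^{\rm in}&=\{B(0,2r)\subset e^{-t-b-1}\DD\ \text{ and }\ \mcl B\cap B(0,r)\ne\emptyset\},\\
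E_t^{\rm out}&=\{B(y,r)\cap e^{-t}\overline\DD=\emptyset\text{ for some }y\in\mcl B\cap e^{-1}\DD\}.
\end{align*}
Since $\mcl B$ has range $r$, the first event is determined by the fields and Poisson points in $e^{-t-b-1}\DD$. The second is determined by those outside $e^{-t}\overline\DD$.

\medskip\noindent\textit{Step 2: the two probabilities.}
Fix $t$. Let $\mcl F$ be generated by the radial parts of both fields at radii at least $e^{-t}$. By (P4), given $\mcl F$, the field $h(e^{-t}\cdot)-Qt$ on $\DD$ has the law of a copy of $h|_\DD$ plus the constant $\Theta_t$. The conditional law of $\hig(e^{-t}\cdot)$ on $e^{-1}\DD$ has a bounded density with respect to the unconditional law, because Brownian motion on a circle has a bounded density at time $1$. The two fields remain independent. By (P2), adding a constant to the field of the cone does not change the probability that $\mcl B$ meets $B(0,r)$. Therefore
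\begin{equation}\label{eq-in}
\PP[E_t^{\rm in}\mid\mcl F]\le Cp.
\end{equation}
Next, take $R=p^{-1/(4d)}$. By~\eqref{eq-disk} and Lemma~\ref{lem-union},
\begin{equation}\label{eq-out}
\PP[E_t^{\rm out}]\le CR^{-c}+C(K^3R)^dp^{1/2}\le CK^{3d}p^{\theta_0},
\end{equation}
where $\theta_0>0$ does not depend on $b$.

\medskip\noindent\textit{Step 3: decoupling.}
Given $\mcl F$ and the lateral parts, the events $E_t^{\rm in}$ and $E_t^{\rm out}$ are independent. Indeed, the first then depends only on the later radial increments and the inner Poisson points, and the second only on the outer Poisson points. With $\mcl F$ fixed, their conditional probabilities are $[0,1]$-valued functions of the lateral parts on $\{u\ge t+b\}$ and on $\{u\le t\}$, respectively. The lateral parts are independent of $\mcl F$. So~\eqref{eq-nelson}, with $q=1+e^{-b}$, gives
\[
\PP[E_t^{\rm in}\cap E_t^{\rm out}\mid\mcl F]\le\big(\PP[E_t^{\rm in}\mid\mcl F]\,\PP[E_t^{\rm out}\mid\mcl F]\big)^{1/q}.
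\]
Use~\eqref{eq-in}, Jensen's inequality and~\eqref{eq-out}, and then sum over $t$. This yields
\[
\hit_r(\mcl B'')\le CK^{3d+1}p^{(1+\theta_0)/q}+O(K^{-\infty}).
\]
Choose $b$ large and $\ep$ small so that $(1-\ep)(1+\theta_0)/q>1$. Substituting into~\eqref{eq-order} finishes the proof.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop-sparse}]
Let $\beta>0$ be a small constant. Start with $\mcl B_0=\mcl B$, $r_0=r$ and $p_0=p$, and define
\[
K_j=p_j^{-\beta},\qquad p_{j+1}=p_j^{1+\theta},\qquad r_{j+1}=2K_j^2r_j.
\]
Let $\mcl B_{j+1}$ be the set $\mcl B_j'$ of Lemma~\ref{lem-pairs}, formed with $K_j$ and $r_j$. Choose $\beta$, and then $p_*$, small enough. That lemma then shows by induction that $\mcl B_j$ has range $r_j$ and that $\hit_{r_j}(\mcl B_j)\le p_j$. Since $\log K_j$ grows geometrically and $r\le p^{-20}$, there is a constant $A$ with $r_j\le K_j^A$ for all $j$.

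Let $J$ be the first index with $K_J^3r_J\ge R$. By Lemma~\ref{lem-union},
\[
\PP[\mcl B_J\cap B(0,10R+r)\ne\emptyset]\le CK_J^{3d}p_J^{1/2}\le K_J^{-1}.
\]
We have $K_J\ge p^{-\beta}$ and $K_J^{A+3}\ge R$. So this probability is at most $p^aR^{-a}$ if $a$ is small. Outside this event, each point of $\mcl B\cap B(0,10R+r)$ belongs to $\mcl B_j\setminus\mcl B_{j+1}$ for some $j<J$.

Any two points of $\mcl B_j\setminus\mcl B_{j+1}$ are at distance at most $K_jr_j$ or more than $K_j^2r_j$. Choose a maximal subset whose mutual distances exceed $K_jr_j$, and take the balls of radius $2K_jr_j$ about its points. These balls cover $B(x,r)$ for every $x\in\mcl B_j\setminus\mcl B_{j+1}$, and their mutual distances are at least $K_j^2r_j/2$. A path of length $\ell$ meets at most $1+2\ell/(K_j^2r_j)$ of them. The radii of those it meets thus sum to at most
\[
4K_j^{-1}\big(\ell+K_j^2r_j\big).
\]
For $j<J$ we have $K_j^2r_j\le\min\{R/K_j,K_j^{A+2}\}\le R^{(A+2)/(A+3)}$. Also, $4\sum_jK_j^{-1}\le p^{\beta/2}$ when $p_*$ is small. The union of the families over $j<J$ therefore has the required properties, after decreasing $a$ if necessary.
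\end{proof}

\section{Open problems}\label{sec-open}

By Theorem~\ref{thm-main}, the laws of $m^{-2/d}\mathsf D_m$ are tight in $(0,\infty)$, and every subsequential limit has unbounded support. Lemma~\ref{lem-cut} does not describe how the boundary of the cut map is glued back, so our method does not identify these limits.

\begin{prob}[Convergence in law]
Show that $m^{-2/d}\mathsf D_m$ converges in law, and describe the limit in terms of the quantum Loewner evolution $\mathrm{QLE}(2,1)$ of~\cite{QLE}.
\end{prob}

In Step 1 of the proof of Theorem~\ref{thm-main}, the lower tail is limited only by Theorem~\ref{thm-est}(ii). An exponential tail for $\Vol(r)/r^d$, uniform in $r$, would give the bound $C\exp(-c\lambda^{d/2})$.

\begin{prob}[Downward fluctuations]
Is $d/2$ the stretched exponential exponent of the lower tail? Is $\liminf_{m\to\infty}m^{-2/d}(\log\log m)^{2/d}\,\mathsf D_m$ a.s.\ positive and finite?
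\end{prob}

\end{document}
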